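\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb,bm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\setlist[enumerate,1]{label=(\roman*)}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\CC}{\mathbb{C}_\infty}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\Kb}{\overline{K}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Rcal}{\mathcal{R}}
\newcommand{\Scal}{\mathcal{S}}
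\newcommand{\Ucal}{\mathcal{U}}
\newcommand{\Xcal}{\mathcal{X}}
\newcommand{\Ycal}{\mathcal{Y}}
\newcommand{\Zcal}{\mathcal{Z}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sx}{\mathsf{x}}
\newcommand{\st}{\mathsf{t}}
\newcommand{\bfz}{\mathbf{z}}
\newcommand{\bfg}{\mathbf{g}}
\newcommand{\bfE}{\mathbf{E}}
\newcommand{\blam}{\bm{\lambda}}
\newcommand{\fs}{\mathfrak{s}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\esc}{esc}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\id}{id}

\title[Direct Sum Result for Special Values]{On Multiple Eisenstein Series in Positive Characteristic:\\ Direct Sum Result for Special Values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chang, Chen, Huang and Tsui proved that the multiple Eisenstein series (MES) of rank $r$ over $\FF_q[\theta]$ span a graded algebra of functions defined over $\FF_q(\theta)$. We prove the corresponding result for the values of MES at a single point. Fix a weight bound $w$ and a Drinfeld module of rank $r-1$ with algebraic coefficients. At the points above this module whose parameter at infinity is algebraic, every linear relation with algebraic coefficients among MES values of weight at most $w$ is an identity of functions, with at most $2^w$ exceptional classes of points. In rank two there is no exception, even if periods of $t$-motives are allowed as coefficients.
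\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Classical story}
By an index we mean a finite, possibly empty, sequence $\fs=(s_1,\ldots,s_m)$ of positive integers. Its weight is $\wt(\fs)=s_1+\cdots+s_m$. According to a conjecture of Goncharov and Zagier, the $\mathbb{Q}$-algebra of real multiple zeta values (MZVs) is the direct sum of its weight spaces. MZVs occur as constant terms of the multiple Eisenstein series (MES) of Gangl--Kaneko--Zagier \cite{GKZ06} and Bachmann \cite{Bac12}. For these functions the direct sum decomposition is a theorem of Bachmann and Kanno \cite{BK26}.

The original conjecture concerns numbers, so one may ask whether the decomposition survives evaluation at a point $\tau$. For the subalgebra of quasi-modular forms it does when $e^{2\pi i\tau}$ is algebraic, by Nesterenko's theorem \cite{Nes96}. We study this question for the whole algebra of MES over function fields.

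\subsection{Function field analogue}
Let $q$ be a power of a prime $p$. Put $A=\FF_q[\theta]$, $K=\FF_q(\theta)$ and $K_\infty=\FF_q(\!(1/\theta)\!)$. We write $A_+$ for the set of monic polynomials, $\CC$ for the completion of an algebraic closure of $K_\infty$, and $\Kb$ for the algebraic closure of $K$ in $\CC$. The Drinfeld symmetric space $\Omega^r$ consists of the vectors $\bfz=(z_1,\ldots,z_r)$ with $z_r=1$ whose entries are linearly independent over $K_\infty$. We put $\Lambda_\bfz=Az_1+\cdots+Az_r$ and $\bfz'=(z_2,\ldots,z_r)$.

For $\bm f\in A^r$, write $\bm f\succ0$ if $\bm f$ has a first nonzero entry and this entry is monic. For two such vectors, write $\bm f\succ\bm f^*$ if the first nonzero entry of $\bm f$ comes earlier than that of $\bm f^*$, or is in the same position and has larger degree.

\begin{df}[\cite{Che17,CCHT25}]
The MES of rank $r$ are the functions on $\Omega^r$ given by $E_r(\varnothing;\bfz)=1$ and
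\[
E_r(\fs;\bfz)=\sum_{\bm f_1\succ\cdots\succ\bm f_m\succ0}\frac{1}{(\bm f_1\cdot\bfz)^{s_1}\cdots(\bm f_m\cdot\bfz)^{s_m}}.
\]
\end{df}

For $r=1$ these are Thakur's MZVs \cite{Tha04}. For a field $K\subseteq L\subseteq\CC$, let $\Zcal^{(r)}_{L,k}$, $\Zcal^{(r)}_{L,\le w}$ and $\Zcal^{(r)}_L$ be the $L$-spans of the MES of weight $k$, of weight at most $w$, and of all weights. The next theorem is due to C.-Y.~Chang \cite{Cha14} for $r=1$, and to C.-Y.~Chang, Chen, Huang and Tsui in general.

\begin{thm}[{\cite[Theorems 1.5 and A.1]{CCHT26}}]\label{thm.known}
Let $r\ge1$ and $L=\Kb$, or let $r\ge2$ and $L=\CC$. Then:
\begin{enumerate}
\item $\Zcal^{(r)}_L=\bigoplus_{k\ge0}\Zcal^{(r)}_{L,k}$.
\item The map $\Zcal^{(r)}_K\otimes_KL\to\Zcal^{(r)}_L$ is bijective.
\end{enumerate}
\end{thm}

For $r=1$ this is a transcendence theorem. For $r\ge2$ it concerns functions, and it gives no information at a prescribed point. The closest results on values deal with modular forms of rank two. Ably, Denis and Recher \cite{ADR99} proved that the $j$-invariant is transcendental at small nonzero algebraic values of the parameter at infinity. See \cite{Dio03} for a related result, and \cite{Pel09} for the conjectural analogue of Nesterenko's theorem.

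\subsection{Main results and idea of proof}
We evaluate at the analogues of the points with $e^{2\pi i\tau}$ algebraic. For an $A$-lattice $\Lambda$, we denote its exponential by $\exp_\Lambda$ and its Drinfeld module by $\phi^\Lambda$ (see \cite[\S4]{Gos96}).

\begin{df}\label{df.tate}
Let $r\ge2$. A point $\bfz'\in\Omega^{r-1}$ is \emph{of algebraic type} if $\phi^{\Lambda}$ is defined over $\Kb$ for some multiple $\Lambda=\omega\Lambda_{\bfz'}$, $\omega\in\CC^\times$. A point $(z_1,\bfz')\in\Omega^r$ is then an \emph{algebraic Tate point} if $\exp_\Lambda(\omega z_1)\in\Kb$. Two such points $(z_1,\bfz')$ and $(z_1^*,\bfz')$ are in the same \emph{class} if $\alpha z_1-\beta z_1^*\in\Lambda_{\bfz'}$ for some nonzero $\alpha,\beta\in\{c\in\CC\mid c\Lambda\subseteq\Lambda\}$.
\end{df}

The number $\omega$ is unique up to $\Kb^\times$, so its choice is immaterial. The algebraic Tate points are dense in the fiber of $\Omega^r\to\Omega^{r-1}$ over $\bfz'$. On the other hand, on finitely many classes $z_1$ stays in a finite-dimensional $K$-subspace of $\CC$. So a finite union of classes is nowhere dense.

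Let $\Zcal^{(r)}_{L,k}(\bfz)$, $\Zcal^{(r)}_{L,\le w}(\bfz)$ and $\Zcal^{(r)}_L(\bfz)$ be the subspaces of $\CC$ obtained by evaluation at $\bfz$. Our main result is the following.

\begin{thm}\label{thm.main}
Let $r\ge2$ and $w\ge1$, and let $\bfz'\in\Omega^{r-1}$ be of algebraic type. Let $L\subseteq\CC$ be an extension of $K$ of finite transcendence degree $e$, for instance $L=\Kb$. Then for all algebraic Tate points $\bfz$ above $\bfz'$ outside at most $2^w+e$ classes, evaluation at $\bfz$ is injective on $\Zcal^{(r)}_{L,\le w}$. In particular, at these points:
\begin{enumerate}
\item $\Zcal^{(r)}_{L,\le w}(\bfz)=\bigoplus_{k=0}^w\Zcal^{(r)}_{L,k}(\bfz)$.
\item The map $\Zcal^{(r)}_{K,\le w}(\bfz)\otimes_KL\to\Zcal^{(r)}_{L,\le w}(\bfz)$ is bijective.
\end{enumerate}
\end{thm}

In rank two we remove the exceptions. Let $\Pcal\supseteq\Kb$ be the algebraic closure of the field of all periods of $t$-motives over $\Kb$, as defined in Appendix~\ref{app}. Let $\exp_C$ be the Carlitz exponential and $\widetilde\pi$ its fundamental period.

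\begin{thm}\label{thm.two}
Let $\bfz=(z,1)\in\Omega^2$ satisfy $\exp_C(\widetilde\pi z)\in\Kb$. Then evaluation at $\bfz$ is injective on $\Zcal^{(2)}_\Pcal$. Hence, for $K\subseteq L\subseteq\Pcal$, the algebra $\Zcal^{(2)}_L(\bfz)$ is graded by weight and is isomorphic to $\Zcal^{(2)}_K(\bfz)\otimes_KL$.
\end{thm}

On the way we prove a statement about functions that needs no arithmetic hypothesis. It shows that Theorem~\ref{thm.known} over $\CC$ holds on each one-dimensional fiber.

\begin{thm}\label{thm.fiber}
Let $r\ge2$ and let $\bfz'\in\Omega^{r-1}$ be arbitrary. Let $F=\sum_kF_k$ be a finite sum with $F_k\in\Zcal^{(r)}_{\CC,k}$. If $F(z_1,\bfz')=0$ for all $z_1$, then every $F_k$ vanishes on $\Omega^r$.
\end{thm}

The proofs rest on the fact that the partial sums of the multiple Goss sums form an orbit of a rational map $\sF$, which depends only on $r$ and $w$ (\S\ref{sec.prelim}). This orbit converges very fast compared with its height. An auxiliary polynomial therefore bounds the transcendence degree of the limit from below in terms of the dimension of the orbit closure. To find that dimension, we show that a variety invariant under $\sF$ must contain certain curves (\S\ref{sec.orbits}). This lets us replace the basis vectors of the lattice one at a time, and gives Theorem~\ref{thm.fiber} (\S\ref{sec.fiber}).

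Applied to several orbits at once, the same idea shows that multiple Goss sums at points of different classes are algebraically independent of one another (Theorem~\ref{thm.several}). So only boundedly many classes can interact with $L$ and the MES of rank $r-1$ at $\bfz'$. This is Theorem~\ref{thm.main}.

\begin{rmk}
Some condition on $\bfz$ is necessary, since the nonconstant function $E_r(1;\bfz)$ takes nonzero algebraic values. Exceptional classes are unavoidable for general $L$, since $L$ may contain $E_r(1;\bfz)$. For $L=\Kb$ and $r\ge3$ we expect that there are none, but we do not prove this. In particular, for $r\ge3$ our exceptional set may grow with $w$.
\end{rmk}

\begin{rmk}
The auxiliary polynomial is that of Mahler's method, which Denis \cite{Den06} applied to periods in positive characteristic. Working modulo the ideal of an orbit is an idea found in \cite{AF20}, and related algebraicity criteria in dynamics appear in \cite{Xie22}. For other functional transcendence results on Drinfeld modular functions, see \cite{BNS26}. Our one deep external input is Scanlon's Manin--Mumford theorem \cite{Sca02}.
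\end{rmk}

\section{Preliminaries}\label{sec.prelim}

From now on we fix $r\ge2$ and $w\ge1$, and we put $Q=q^r$. Varieties are taken over $\CC$, and $\tau$ is the $q$-th power operator. For a lattice $\Lambda$ of rank at most $r$, write $\phi^\Lambda_\theta=\theta+\sum_{i=1}^rg_i\tau^i$ and put $\bfg(\Lambda)=(g_1,\ldots,g_r)$.

\subsection{Generating series}
Consider polynomials in noncommuting variables $X_s$ of weight $s\ge1$, modulo the words of weight greater than $w$. Those with constant term $1$ form an algebraic group $\Ucal$, whose underlying variety is an affine space. For a lattice $\Lambda$ and $\lambda\notin K_\infty\Lambda$, put
\[
V_d=\Lambda+\sum_{i=0}^{d-1}\FF_q\theta^i\lambda,\qquad
S_d(s)=\sum_{\mu\in V_d}(\theta^d\lambda+\mu)^{-s},\qquad
\alpha_d=1+\sum_{s}S_d(s)X_s,
\]
and let $\Theta(\Lambda,\lambda)=\lim_{d}\alpha_{d}\cdots\alpha_1\alpha_0\in\Ucal$. The coefficients of $\Theta(\Lambda_{\bfz'},z_1)$ are the multiple Goss sums of \cite{CCHT25}. For a $K_\infty$-linearly independent tuple $\blam=(\lambda_1,\ldots,\lambda_n)$, put
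\[
\bfE(\blam)=\Theta(A\lambda_2+\cdots+A\lambda_n,\lambda_1)\cdots\Theta(A\lambda_n,\lambda_{n-1})\,\Theta(0,\lambda_n).
\]
By the definition of $\succ$, for $c\in\CC^\times$ and $\bfz\in\Omega^r$ we have
\begin{equation}\label{eq.gen}
\bfE(c\bfz)=\sum_{\wt(\fs)\le w}c^{-\wt(\fs)}E_r(\fs;\bfz)X_{s_1}X_{s_2}\cdots.
\end{equation}

We write the points of $\Aff^m:=\Aff^r\times\Ucal$ as $y=(a_1,\ldots,a_r;Y)$, and we put $a(y)=a_r$. The group $\Ucal$ acts on $\Aff^m$ by right multiplication on $Y$. Let $\Ecal\subseteq\Aff^m$ be the Zariski closure of the set of all points $(\bfg(c\Lambda_\bfz);\bfE(c\bfz))$, and put
\[
\delta=\dim\Ecal.
\]
The variety $\Ecal$ is irreducible, because $\Omega^r$ is smooth and connected \cite{Dri74}.

\subsection{A recursion for the partial sums}

\begin{prop}\label{prop.rec}
There is a polynomial automorphism $T_u$ of $\Aff^m$ over $K[u]$, with $T_0=\id$, such that the rational map
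\[
\sF(y,u)=\bigl(T_uy,\ u^Q/a(T_uy)\bigr)
\]
has the following property. Let $\Lambda$ have rank $r-1$, and let $\lambda\notin K_\infty\Lambda$ and $Y\in\Ucal$. Put
\[
u_d=\frac1{\exp_{V_d}(\theta^d\lambda)},\qquad
L_d=\exp_{V_d}\circ\,\theta\circ\exp_{V_d}^{-1}=\theta+\sum_{i\ge1}a_{i,d}\tau^i,
\]
and $y_d=(a_{1,d},\ldots,a_{r,d};\alpha_{d-1}\cdots\alpha_0Y)$. Then $\sF(y_d,u_d)=(y_{d+1},u_{d+1})$ for all $d\ge0$. Moreover $y_0=(\bfg(\Lambda);Y)$, and $(y_d,u_d)$ tends to $(\eta,0)$, where
\[
\eta=\bigl(\bfg(\Lambda+A\lambda);\Theta(\Lambda,\lambda)Y\bigr)\qquad\text{and}\qquad a(\eta)\ne0.
\]
\end{prop}

\begin{proof}
Put $e_d=\exp_{V_d}$, so that $e_{d+1}=(1-u_d^{q-1}\tau)e_d$. The space $V_d$ has index $q^r$ in $\theta^{-1}V_{d+1}$. Hence $e_{d+1}\theta=P_de_d$ for some $P_d\in\CC[\tau]$ of degree $r$. Evaluating at $\theta^d\lambda$ gives $P_d(1/u_d)=1/u_{d+1}$. Now
\[
L_{d+1}=P_d\,(1-u_d^{q-1}\tau)^{-1}=P_d\,u_d^{-1}\Bigl(\sum_{j\ge0}\tau^j\Bigr)u_d.
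\]
Comparing coefficients, we find
\begin{equation}\label{eq.key}
u_{d+1}\,a_{i,d+1}=u_d^{q^i}\qquad(i\ge r).
\end{equation}
In particular $a_{r,d+1}\ne0$ and $u_{d+1}=u_d^Q/a_{r,d+1}$. It also follows that
\[
a_{i,d}=a_{r,d}^{q^{i-r}}u_d^{q^{i-r}-1}\qquad(i\ge r).
\]
This holds for $d=0$ too, because $L_0=\phi^\Lambda_\theta$ has degree $r-1$.

Solving $e_d\theta=L_de_d$ recursively now expresses every coefficient of $e_d$ as a universal polynomial over $K$ in $a_{1,d},\ldots,a_{r,d},u_d$. By the theory of Goss polynomials \cite[\S3]{Gek88}, $S_d(s)$ is $u_d$ times a universal polynomial in $u_d$ and the coefficients of $e_d$. So $\alpha_d=\alpha(a_{1,d},\ldots,a_{r,d},u_d)$ for a universal polynomial map $\alpha$ to $\Ucal$, which equals $1$ when $u=0$. Define
\[
T_u(a_1,\ldots,a_r;Y)=\bigl(a_1',\ldots,a_r';\alpha(a_1,\ldots,a_r,u)Y\bigr),
\]
where
\[
\theta+\sum a_i'\tau^i\equiv(1-u^{q-1}\tau)\Bigl(\theta+\sum a_i\tau^i\Bigr)(1-u^{q-1}\tau)^{-1}\pmod{\tau^{r+1}}.
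\]
This map has a polynomial inverse, $T_0=\id$, and $y_{d+1}=T_{u_d}y_d$. Finally, $u_d=S_d(1)\to0$, and $e_d\to\exp_{\Lambda+A\lambda}$ coefficientwise.
\end{proof}

For $r=1$, the case $i=1$ of \eqref{eq.key} is Thakur's relation between $\zeta_A(q)$ and $\zeta_A(1,q-1)$, at the level of power sums \cite{Tha09}.

The map $\sF$ has a left inverse defined on all of $\Aff^{m+1}$, namely
\[
\sB(y,u)=(T_v^{-1}y,\,v),\qquad v=(a(y)u)^{1/Q}.
\]
It is continuous for both the Zariski and the metric topology. We have $\sF\sB=\id$ on $\{a\ne0\}$, and $\sB$ is the identity on $\{u=0\}$. Furthermore,
\begin{equation}\label{eq.fibers}
\sB(y,u)=\sB(y^*,u^*)\iff y=y^*\ \text{ and }\ a(y)(u-u^*)=0.
\end{equation}

\subsection{Convergence and heights}
Fix a lattice $\Lambda$ of rank $r-1$. Put $\psi=\phi^\Lambda$ and $y_\psi=(\bfg(\Lambda);1)$, and let $K_\psi$ be the field generated over $K$ by the coefficients of $\psi$. Define
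\[
\xi_d(x)=(y_d(x),u_d(x))=\sF^d(y_\psi,1/x)\in K_\psi(x)^{m+1}.
\]
Let $x=\exp_\Lambda(\lambda)$ and $W_d=\{\psi_f(x)\mid\deg f<d\}$. Then $\exp_{V_d}=\exp_{W_d}\circ\exp_\Lambda$. Hence, with the Goss polynomials $G^\Lambda_s$,
\begin{equation}\label{eq.explicit}
L_d=\exp_{W_d}\circ\,\psi_\theta\circ\exp_{W_d}^{-1},\qquad
S_d(s)=\sum_{\substack{f\in A_+\\ \deg f=d}}G_s^\Lambda\Bigl(\frac1{\psi_f(x)}\Bigr),\qquad
u_d=S_d(1)=\pm\frac{M_d^q}{M_{d+1}},
\end{equation}
where $M_d$ is the product of the $\psi_f(x)$ over all $f\in A_+$ of degree less than $d$. The coefficients of $\exp_{W_d}$ are, up to sign, elementary symmetric functions of the $1/\psi_f(x)$. We obtain:
\begin{itemize}
\item[($*$)] Each coordinate of $\xi_d(x)$ is a polynomial over $\FF_p$, of degree bounded independently of $d$, in the $1/\psi_f(x)$ with $f\ne0$, $\deg f\le d$, and in finitely many fixed elements of $K_\psi$.
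\end{itemize}

Let $\KK\supseteq K_\psi$ be any complete non-archimedean field. We define the escape rate
\[
\esc(x)=\lim_{n\to\infty}q^{-(r-1)n}\log^+|\psi_{\theta^n}(x)|.
\]
The limit is uniform, so $\esc$ is continuous and $\esc(x)=\log^+|x|+O(1)$. Since $\psi_f$ commutes with $\psi_\theta$, we have $\esc(\psi_f(x))=q^{(r-1)\deg f}\esc(x)$ (compare \cite{Den92}).

\begin{lem}\label{lem.conv}
\begin{enumerate}
\item If $\esc(x)>0$, then $\xi_d(x)$ tends to a point $(\eta(x),0)$, and
\[
-\log|u_d(x)|=\frac{Q-q}{Q-1}\,Q^d\esc(x)+O(q^d).
\]
The convergence is uniform on $\{\esc\ge\varepsilon\}$ for each $\varepsilon>0$.
\item If $\psi$ and a non-torsion point $x$ are defined over $\Kb$, then $\xi_d(x)$ has logarithmic height $O(Q^d)$. For any $\psi$, the degree of $\xi_d$ as a rational map is $O(Q^d)$.
\end{enumerate}
\end{lem}

\begin{proof}
On $\{\esc\ge\varepsilon\}$ we have $\log|\psi_f(x)|=q^{(r-1)\deg f}\esc(x)+O(1)$ uniformly. So $\log|M_d|=\frac{Q^d-1}{Q-1}\esc(x)+O(q^d)$, and \eqref{eq.explicit} gives the estimate for $u_d$. By ($*$) the $y_d$ are bounded, so $y_{d+1}-y_d=O(|u_d|)$. This proves (i).

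For (ii), apply ($*$) at each place. The height of $\xi_d(x)$ is then $O(1+\sum_{\deg f\le d}h(\psi_f(x)))$, and $h(\psi_f(x))=O(q^{(r-1)\deg f})$. The same argument over $\CC(x)$ bounds the degree.
\end{proof}

Two cases will be used repeatedly.

First take $\KK=\CC$. The escape rate vanishes on the compact set $J=\exp_\Lambda(K_\infty\Lambda)$. It is positive elsewhere, because $1/\exp_\Lambda(\theta^n\lambda)=\sum_{\mu\in\Lambda}(\theta^n\lambda+\mu)^{-1}\to0$ for $\lambda\notin K_\infty\Lambda$. This remains true over any complete extension of $\CC$. For $x=\exp_\Lambda(\lambda)\notin J$ we have $\eta(x)=(\bfg(\Lambda+A\lambda);\Theta(\Lambda,\lambda))$.

Next take $\KK=\CC(\!(t)\!)$ with the $t$-adic absolute value, and $x=1/t$. We call $(\xi_d(1/t))_d$ the \emph{formal orbit} and denote its limit by $(\widehat\eta,0)$. Then $\widehat\eta\in K_\psi[\![t]\!]^m$. By uniform convergence, $\widehat\eta$ is the Taylor series of $\eta$ at $x=\infty$ for every absolute value on $K_\psi$. In particular $a(\widehat\eta)\ne0$.

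\section{Orbits and invariant varieties}\label{sec.orbits}

\subsection{Stable curves}
The next lemma is the usual construction of a super-stable manifold (compare \cite[\S2]{DFR23}), together with a bound on degrees.

\begin{lem}\label{lem.stable}
There is a series $H(y,u)=y+\sum_{n\ge1}h_n(y)u^n$ with the following properties.
\begin{enumerate}
\item The entries of $h_n$ are polynomials over $K$ of degree $O(n)$ in $y$ and $1/a(y)$.
\item Let $\KK\supseteq K$ be complete, and let $\eta\in\KK^m$ with $a(\eta)\ne0$. Then $H(\eta,u)$ converges near $u=0$. Every $\sF$-orbit $(y_d,u_d)$ tending to $(\eta,0)$ satisfies $y_d=H(\eta,u_d)$ for large $d$.
\end{enumerate}
\end{lem}

\begin{proof}
For a series $H$ with constant term $y$, put $\sigma_H(u)=u^Q/a(T_uH(u))$. The map $H\mapsto T_u^{-1}H(\sigma_H(u))$ is a $u$-adic contraction. We take $H$ to be its fixed point.

We measure degrees of polynomials over $\FF_p$ in $y$, $1/a(y)$ and the coefficients of $T_u^{\pm1}$. Let $C$ exceed the total degrees of $T_u^{\pm1}$. Call $\sum_{n\ge1}b_nu^n$ \emph{tame} if $\deg b_n\le C(2n-1)$. In a product of $j$ tame series, the coefficient of $u^n$ has degree at most $C(2n-j)$. Since $T_0=\id$, it follows that $T_u^{\pm1}(y+h)-y$ is tame whenever $h$ is.

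Suppose that $H-y$ is tame. Expanding a geometric series shows that the coefficient of $u^n$ in $\sigma_H$ has degree at most $2C(n-1)$. So $H(\sigma_H)-y$ is tame. The contraction therefore preserves tameness. This gives (i) and the convergence in (ii).

Finally put $\epsilon_d=y_d-H(\eta,u_d)$. The functional equation gives $\epsilon_{d+1}=\epsilon_d+O(|u_d||\epsilon_d|)$. So $|\epsilon_d|$ is eventually constant, and it tends to $0$.
\end{proof}

\begin{lem}\label{lem.contains}
Let $\Ycal\subseteq\Aff^l\times\Aff^{m+1}$ be closed. Let $(b,\eta,0)$ be a point with $a(\eta)\ne0$, lying on a component of $\Ycal$ that is not contained in $\{u=0\}$. Suppose that $\id\times\sF$ maps a neighborhood of this point in $\Ycal$ into $\Ycal$. Then every orbit $(\xi_d)$ tending to $(\eta,0)$ satisfies $(b,\xi_d)\in\Ycal$ for large $d$.
\end{lem}

\begin{proof}
Let $P$ vanish on $\Ycal$. There are points $(b^*,y,u)\in\Ycal$ with $u\ne0$ arbitrarily close to $(b,\eta,0)$. The orbit of $(y,u)$ stays close to $(\eta,0)$, tends to a nearby point $(\eta^*,0)$, and has nonzero last coordinates. By Lemma~\ref{lem.stable} and the principle of isolated zeros, the power series $P(b^*,H(\eta^*,u),u)$ is zero. Its coefficients are continuous in $(b^*,\eta^*)$, so $P(b,H(\eta,u),u)=0$. Now apply Lemma~\ref{lem.stable} again.
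\end{proof}

\subsection{An upper bound for orbit closures}

\begin{lem}\label{lem.dim}
Let $k$ be a subfield of a complete field $\KK$. Let $(\xi_d)$ be a sequence in $\KK^l$, and let $I\subseteq k[X]$ be the ideal of polynomials vanishing at $\xi_d$ for all large $d$. Suppose that there are a finite tuple $\beta$ in $\KK$, points $v_d\in\KK^n$ and numbers $\rho_d\to\infty$ with the following properties.
\begin{enumerate}
\item For large $d$ we have $\log|v_d|\le-\rho_d$ and $\xi_d=\mathcal H(v_d)$. Here $\mathcal H$ is a vector of convergent power series, whose coefficient of $v^\nu$ consists of polynomials over $k$ in $\beta$ of degree $O(|\nu|+1)$.
\item There is a constant $C$ such that for each $P\in k[X]$ of degree at most $N$, where $N\ge1$, and for all large $d$, either $P(\xi_d)=0$ or $\log|P(\xi_d)|\ge-CN\rho_d$.
\end{enumerate}
Then $\dim k[X]/I\le n+\trdeg_kk(\beta)$.
\end{lem}

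\begin{proof}
Put $\kappa=\trdeg_kk(\beta)$ and fix an integer $M>C$. Let $\deg P\le N$. The $O(N^n)$ coefficients of $P\circ\mathcal H$ of order less than $MN$ are polynomials in $\beta$ of degree $O(N)$. Their vanishing thus amounts to $O(N^{n+\kappa})$ linear conditions on $P$ over $k$.

If $\dim k[X]/I>n+\kappa$, then for large $N$ these conditions have a solution $P\notin I$. It satisfies $\log|P(\xi_d)|\le-MN\rho_d+O(1)$. By (ii) we get $P\in I$, a contradiction.
\end{proof}

The \emph{closure} of a sequence is the variety defined by the polynomials over $\CC$ that vanish on all but finitely many of its terms. We use the following notation.
\begin{itemize}
\item $\Xcal_\psi\subseteq\Aff^{m+1}$ is the closure of the formal orbit.
\item $Z_\psi\subseteq\Aff^m$ is the irreducible variety defined by the polynomials over $\CC$ vanishing at $\widehat\eta$.
\item For $x_1,\ldots,x_n\notin J$, $\Xcal(x_1,\ldots,x_n)$ is the closure of $(\xi_d(x_1),\ldots,\xi_d(x_n))_d$.
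\end{itemize}
By Lemma~\ref{lem.stable}, the ideal of $\Xcal_\psi$ is the kernel of $P\mapsto P(H(\widehat\eta,u),u)$. So $\Xcal_\psi$ is irreducible. All these varieties are defined over $\Kb$ when $\psi$ and the $x_i$ are.

\begin{cor}\label{cor.dim}
We have $\dim\Xcal_\psi\le1+\dim Z_\psi$. If $\psi$ and $x_1,\ldots,x_n\notin J$ are defined over $\Kb$, then
\[
\dim\Xcal(x_1,\ldots,x_n)\le n+\trdeg_{\Kb}\Kb\bigl(\eta(x_1),\ldots,\eta(x_n)\bigr).
\]
\end{cor}

\begin{proof}
Apply Lemma~\ref{lem.dim} with $\rho_d=cQ^d$ for a small $c>0$. In the first case take $k=\CC\subseteq\CC(\!(t)\!)$, and in the second take the global field $k=K_\psi(x_1,\ldots,x_n)\subseteq\CC$. The tuple $\beta$ consists of the limits $\eta$ and the numbers $1/a(\eta)$, and $v_d$ consists of the $u$-coordinates. Condition (i) follows from Lemmas~\ref{lem.conv}(i) and~\ref{lem.stable}. Condition (ii) follows from Lemma~\ref{lem.conv}(ii) and the product formula in $\CC(t)$ or in $k$.
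\end{proof}

\subsection{Curves in invariant varieties}
Let $\sF$ and $\sB$ act diagonally on $(\Aff^{m+1})^n$. We write $a^{(i)}$ and $u^{(i)}$ for the functions $a$ and $u$ on the $i$-th factor. A closed equidimensional subset $\Xcal$ is called \emph{invariant} if $\sB(\Xcal)$ is a dense subset of $\Xcal$ and no $a^{(i)}u^{(i)}$ vanishes identically on a component. Then $\sB$ permutes the components, and $\sF$ preserves $\Xcal$ wherever it is defined.

The closures $\Xcal_\psi$ and $\Xcal(x_1,\ldots,x_n)$ are invariant and contain all terms of their sequences. Indeed, $\sB$ shifts the sequence backwards, so it maps the closure densely into itself. Each component contains terms with arbitrarily large $d$, and $a^{(i)}u^{(i)}\ne0$ at these terms. The components in one cycle of $\sB$ therefore contain all terms. So there is only one cycle, and all components have the same dimension.

We call $(y,u)\in\Aff^{m+1}$ an \emph{initial point} if $a_r=0$, $a_{r-1}\ne0$ and $u\ne0$.

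\begin{prop}\label{prop.curve}
Let $\Xcal\subseteq(\Aff^{m+1})^n$ be invariant, and let $\bm\xi\in\Xcal$ be a tuple of initial points. Let $D$ be a component of $\Xcal\cap\{a^{(1)}=0\}$ through $\bm\xi$, and put $I=\{i\mid a^{(i)}=0\text{ on }D\}$. Then $D$ contains a curve through $\bm\xi$ on which all coordinates other than the $u^{(i)}$, $i\in I$, are constant.
\end{prop}

\begin{proof}
Let $D_k$ be the Zariski closure of $\sB^k(D)$. For $k\ge1$ and $i\in I$ we have $u^{(i)}=0$ on $D_k$.

We claim that for $i\notin I$ the function $a^{(i)}$ vanishes identically on no $D_k$. Otherwise take the least such $k$, so that $k\ge1$. Let $\bm\zeta\in D$ tend to $\bm\xi$ subject to $a^{(i)}(\sB^l\bm\zeta)\ne0$ for all $l<k$. Let $\zeta$ and $(y_0,u_0)$ be the $i$-th entries of $\bm\zeta$ and $\bm\xi$, and put $(y,t)=\sB^k\zeta$. Then
\[
\zeta=\sF^k(y,t),\qquad a(y)=0,\qquad t\ne0,\qquad (y,t)\to(y_0,0).
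\]
So $y$ defines a Drinfeld module $\psi^*$ of rank $r-1$, which tends to that of $y_0$. By \eqref{eq.explicit}, the last coordinate of $\zeta$ is $\sum_f1/\psi^*_f(1/t)$, summed over the monic $f$ of degree $k$. This tends to $0$, whereas $u_0\ne0$. The claim follows. By \eqref{eq.fibers}, $\sB$ is generically injective on $D_k$ for every $k\ge1$.

Suppose that $\dim D_1=\dim D$. Then all the $D_k$ are divisors of $\Xcal$. Pullback by $\sB$ is an endomorphism of the perfection of the coordinate ring of $\Xcal$. It extends to an automorphism of the total ring of fractions, whose inverse is pullback by $\sF$. So $\sB$ acts on the points of the normalization of $\Xcal$. If it maps one prime divisor there densely to another, then it identifies their valuation rings in the perfected function fields. Thus the first divisor is determined by the second.

Let $\widetilde D$ be a prime divisor of the normalization above $D$. The divisors $\sB^k\widetilde D$ with $k\ge1$ lie in $\{u^{(1)}=0\}$, so two of them coincide. By the injectivity just noted, $\widetilde D=\sB^k\widetilde D$ for some $k\ge1$. Then $u^{(1)}=0$ on $D$, which is false at $\bm\xi$.

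Hence $\dim D_1<\dim D$. By \eqref{eq.fibers}, the projection that forgets the $u^{(i)}$, $i\in I$, has generic fibers of positive dimension on $D$. Its fiber through $\bm\xi$ therefore has positive dimension at $\bm\xi$.
\end{proof}

\section{Proof of Theorem~\ref{thm.fiber}}\label{sec.fiber}

\subsection{Exchanging basis vectors}
Below, $\blam$ and $\blam^*$ are $K_\infty$-linearly independent $r$-tuples, and $\bfg(\blam)$ refers to the lattice spanned by $\blam$.

\begin{prop}\label{prop.exchange}
Let $\Xcal\subseteq\Aff^{m+1}$ be invariant, and put $Z=\{y\mid(y,0)\in\Xcal\}$. If $Z$ contains a point $(\bfg(\blam);\bfE(\blam)Y)$, then $Z\supseteq\Ecal Y$. In particular $\dim\Xcal\ge\delta+1$.
\end{prop}

\begin{proof}
Let $\Lambda$ be any lattice of rank $r-1$, and let $\lambda,\mu\notin K_\infty\Lambda$ and $Y_0\in\Ucal$. We first show that
\begin{equation}\label{eq.exchange}
\bigl(\bfg(\Lambda+A\lambda);\Theta(\Lambda,\lambda)Y_0\bigr)\in Z\ \Longrightarrow\ \bigl(\bfg(\Lambda+A\mu);\Theta(\Lambda,\mu)Y_0\bigr)\in Z.
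\end{equation}
Put $y_0=(\bfg(\Lambda);Y_0)$. By Proposition~\ref{prop.rec} and Lemma~\ref{lem.contains}, the orbit of $(y_0,1/\exp_\Lambda\lambda)$ eventually lies in $\Xcal$. Applying $\sB$, we see that this initial point lies in $\Xcal$. Proposition~\ref{prop.curve} with $n=1$ gives $\{y_0\}\times\Aff^1\subseteq\Xcal$. So $\Xcal$ contains the orbit of $(y_0,1/\exp_\Lambda\mu)$ and its limit. This proves \eqref{eq.exchange}.

Let $\blam^*$ be arbitrary. Choose $\mu_1,\ldots,\mu_r\in\CC$ linearly independent over $K_\infty$ modulo the span of $\blam$ and $\blam^*$. Use \eqref{eq.exchange} to replace $\lambda_i$ by $\theta^n\mu_i$, for $i=1,\ldots,r$ in turn. The $i$-th step multiplies the $\Ucal$-coordinate on the left by
\[
\Theta(\Lambda_{n,i},\theta^n\mu_i)\,\Theta(\Lambda_{n,i},\lambda_i)^{-1},\qquad
\Lambda_{n,i}=\sum_{j<i}A\theta^n\mu_j+\sum_{j>i}A\lambda_j.
\]
All nonzero lattice vectors occurring here are bounded away from $0$. Those that involve some $\theta^n\mu_j$ tend to infinity uniformly as $n\to\infty$. So this factor tends to $\Theta(\sum_{j>i}A\lambda_j,\lambda_i)^{-1}$, and the total factor $N_n(\blam)$ tends to $\bfE(\blam)^{-1}$.

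Now run the same steps backwards with $\blam^*$ in place of $\blam$. We obtain
\[
\bigl(\bfg(\blam^*);N_n(\blam^*)^{-1}N_n(\blam)\bfE(\blam)Y\bigr)\in Z.
\]
Letting $n\to\infty$ gives $(\bfg(\blam^*);\bfE(\blam^*)Y)\in Z$. The last assertion holds because no component of $\Xcal$ lies in $\{u=0\}$.
\end{proof}

\subsection{The closure of one orbit}

\begin{prop}\label{prop.one}
Let $\blam'$ be a basis of the lattice $\Lambda$ of $\psi$.
\begin{enumerate}
\item We have $Z_\psi=\Ecal\,\bfE(\blam')^{-1}$ and $\dim\Xcal_\psi=\delta+1$.
\item For every $x\notin J$ we have $\Xcal(x)=\Xcal_\psi$.
\item If $\psi$ and $x\notin J$ are defined over $\Kb$, then $\eta(x)$ is a generic point of $Z_\psi$ over $\Kb$.
\end{enumerate}
\end{prop}

\begin{proof}
We have $\Theta(\Lambda,\lambda)\bfE(\blam')=\bfE(\lambda,\blam')$. So the irreducible variety $\Ecal\,\bfE(\blam')^{-1}$ contains every $\eta(x)$, and hence it contains $Z_\psi$. Also $\Xcal(x)\subseteq\Xcal_\psi$. Proposition~\ref{prop.exchange} and Corollary~\ref{cor.dim} give
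\[
\delta+1\le\dim\Xcal(x)\le\dim\Xcal_\psi\le1+\dim Z_\psi\le1+\delta.
\]
This proves (i) and (ii). In case (iii), Corollary~\ref{cor.dim} gives $\trdeg_{\Kb}\Kb(\eta(x))\ge\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.fiber}]
Write $F_k=\sum_{\wt(\fs)=k}c_\fs E_r(\fs;\cdot)$, take $w$ large enough, and let $\Lambda=\Lambda_{\bfz'}$. Let $Y_\fs$ be the coordinates on $\Ucal$, with $Y_\varnothing=1$. By hypothesis, $\sum c_\fs Y_\fs$ vanishes at $\eta(x)\bfE(\bfz')$ for all $x\notin J$. So it vanishes on $Z_\psi\bfE(\bfz')=\Ecal$. By \eqref{eq.gen}, $\sum_kc^{-k}F_k(\bfz)=0$ for all $c\in\CC^\times$ and all $\bfz\in\Omega^r$. Hence every $F_k$ is zero.
\end{proof}

\section{Proof of Theorem~\ref{thm.main}}

In this section $\psi$ is defined over $\Kb$, and all the $x_i$ lie in $\Kb\setminus J$. We call $x_1$ and $x_2$ \emph{equivalent} if $\alpha(x_1)=\beta(x_2)$ for some nonzero endomorphisms $\alpha,\beta$ of $\psi$. Under $x=\exp_\Lambda(\omega z_1)$, the equivalence classes are the classes of Definition~\ref{df.tate}. Our goal is the following result.

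\begin{thm}\label{thm.several}
If $x_1,\ldots,x_n$ are pairwise inequivalent, then $\Xcal(x_1,\ldots,x_n)=\Xcal_\psi^n$ and
\[
\trdeg_{\Kb}\Kb\bigl(\eta(x_1),\ldots,\eta(x_n)\bigr)=n\delta.
\]
\end{thm}

\subsection{A criterion for splitting off a factor}

\begin{lem}\label{lem.line}
Put $\bm\xi'_d=(\xi_d(x_2),\ldots,\xi_d(x_n))$. If $\Xcal=\Xcal(x_1,\ldots,x_n)$ contains the line $\{y_\psi\}\times\Aff^1\times\{\bm\xi_0'\}$, then $\Xcal=\Xcal_\psi\times\Xcal(x_2,\ldots,x_n)$.
\end{lem}

\begin{proof}
Let $\sum_jP_j\otimes P_j'$ vanish on $\Xcal$, where the $P'_j$ are linearly independent functions on $\Xcal(x_2,\ldots,x_n)$. Applying $\sF^d$ to the line gives
\[
\sum_jP_j(\xi_d(1/t))\,P'_j(\bm\xi'_d)=0\qquad\text{in }\CC(\!(t)\!).
\]
Suppose that some $P_j$ is nonzero on $\Xcal_\psi$. Then we can write $P_j(H(\widehat\eta,u),u)=c_ju^\nu+O(u^{\nu+1})$, with $c_j\in\CC(\!(t)\!)$ not all zero. Dividing by $u_d(1/t)^\nu$, we see that $\sum_jc_jP'_j(\bm\xi'_d)$ tends to $0$ in the $t$-adic topology. The coefficient of a suitable power of $t$ gives a nontrivial linear relation among the $P_j'(\bm\xi'_d)$, valid for all large $d$. This is a contradiction.
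\end{proof}

\subsection{Two points}
We use the following theorem of Scanlon \cite{Sca02}. For a Drinfeld module of generic characteristic acting diagonally on $\mathbb G_a^n$, an irreducible subvariety in which the torsion points are Zariski dense is a translate of an algebraic $A$-submodule. We also use basic facts on Berkovich curves \cite[Chapter 4]{Ber90}.

\begin{prop}\label{prop.pair}
If $\Xcal(x_1,x_2)\ne\Xcal_\psi^2$, then $x_1$ and $x_2$ are equivalent.
\end{prop}

\begin{proof}
Put $\Xcal=\Xcal(x_1,x_2)$, so that $\dim\Xcal\le2\delta+1$. Let $\bm\eta=(\eta(x_1),0,\eta(x_2),0)$ be the limit of the orbit.

\emph{Step 1: a divisibility relation.} Put $\Ycal=\Xcal\cap\{u^{(1)}=0\}$, which has dimension at most $2\delta$. Suppose that some component of $\Ycal$ through $\bm\eta$ is not contained in $\{u^{(2)}=0\}$. Near $\bm\eta$, the diagonal map acts on $\Ycal$ as $\id\times\sF$. So Lemma~\ref{lem.contains} gives $(\eta(x_1),0,\xi_d(x_2))\in\Ycal$ for large $d$. Both $\Ycal$ and $\xi_d(x_2)$ are defined over $\Kb$. By Proposition~\ref{prop.one}(iii) and (ii), $\Ycal$ then contains $Z_\psi\times\{0\}\times\Xcal_\psi$. This has dimension $2\delta+1$, which is impossible.

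Thus $u^{(2)}$ vanishes on every component of $\Ycal$ through $\bm\eta$. By the Nullstellensatz, there are polynomials $R,P$ over $\Kb$ and an integer $N\ge1$ such that
\begin{equation}\label{eq.div}
R(\bm\eta)\ne0,\qquad (R\,u^{(2)})^N=P\,u^{(1)}\quad\text{on }\Xcal.
\end{equation}

\emph{Step 2: a curve.} By Proposition~\ref{prop.curve}, the set $\{(t_1,t_2)\mid(y_\psi,t_1,y_\psi,t_2)\in\Xcal\}$ has positive dimension at $(1/x_1,1/x_2)$. So it contains an irreducible curve over $\Kb$ through that point. Let $\Gamma$ be the smooth projective model of this curve, and put $\sx_i=1/t_i\in\Kb(\Gamma)$. By Lemma~\ref{lem.line}, neither $\sx_i$ is constant. The points $(\xi_d(\sx_1),\xi_d(\sx_2))$ lie in $\Xcal$, so they satisfy \eqref{eq.div}.

Let $v$ be any nontrivial absolute value of $\Kb$, and let $\Gamma_v$ be the Berkovich curve of $\Gamma$ over the completion. The functions $\esc_v(\sx_i)\colon\Gamma_v\to[0,\infty]$ are continuous. Let $U_v$ be the open set where both are positive. By Lemma~\ref{lem.conv}(i),
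\[
R_v=R\bigl(\eta(\sx_1),0,\eta(\sx_2),0\bigr)
\]
is an analytic function on $U_v$, the limits being taken at $v$. At a classical point of $U_v$ where $R_v\ne0$ and both $\sx_i$ are finite, \eqref{eq.div} and Lemma~\ref{lem.conv}(i) give
\begin{equation}\label{eq.esc}
\esc_v(\sx_1)\le N\esc_v(\sx_2).
\end{equation}
By density and continuity, \eqref{eq.esc} holds on every connected component of $U_v$ on which $R_v$ is not identically zero.

\emph{Step 3: the inequality holds everywhere.} First let $v$ be the absolute value of $\CC$. The complement of $U_v$ is $\sx_1^{-1}(J)\cup\sx_2^{-1}(J)$, which consists of classical points. So $U_v$ is connected and dense. Moreover $R_v\ne0$, because $R(\bm\eta)\ne0$. Hence \eqref{eq.esc} holds on $\Gamma_v$. It follows that every pole of $\sx_1$ is a pole of $\sx_2$, and that $R_v$ has a nonzero Taylor series at each such pole. This series is obtained by substituting $t_1$ and $t_2$ in $\widehat\eta$. It has coefficients in $\Kb$ and is the same for all $v$.

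Now let $v$ be arbitrary. Let $V$ be the union of the components of $U_v$ that contain a pole of $\sx_1$. By the preceding paragraph, \eqref{eq.esc} holds on $V$, and hence on its closure. A point of this closure with $\esc_v(\sx_1)>0$ therefore lies in $U_v$, and so in $V$. Thus $V$ is open and closed in $\{\esc_v(\sx_1)>0\}$.

For a large constant $C$, the latter set is the union of the sets $\{|\psi_{\theta^n}(\sx_1)|_v>C\}$. By the maximum principle, each of its components contains a pole of $\sx_1$. So it equals $V$, and \eqref{eq.esc} holds on all of $\Gamma_v$.

\emph{Step 4: torsion points.} Let $s\in\Gamma(\Kb)$ be one of the infinitely many points at which $\sx_2(s)$ is torsion. By \eqref{eq.esc}, $\esc_v(\sx_1(s))=0$ for all $v$. So the elements $\psi_{\theta^n}(\sx_1(s))$ have bounded height in a fixed global field. They form a finite set, which means that $\sx_1(s)$ is torsion.

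By Scanlon's theorem, the plane curve traced by $(\sx_1,\sx_2)$ is a torsion translate of a connected one-dimensional algebraic submodule. This submodule is a Drinfeld module $\psi^*$, and the two projections $p_1,p_2\colon\psi^*\to\psi$ are isogenies. Choose an isogeny $p_2'$ and $0\ne f\in A$ with $p_2'p_2=\psi^*_f$. Then $\psi_fp_1=(p_1p_2')p_2$. After multiplying by an annihilator of the torsion translation, we find that $x_1$ and $x_2$ are equivalent.
\end{proof}

\subsection{Proof of Theorem~\ref{thm.several}}
By Corollary~\ref{cor.dim}, it suffices to prove the first assertion. We argue by induction on $n$, the case $n=1$ being Proposition~\ref{prop.one}(ii). Put $\Xcal=\Xcal(x_1,\ldots,x_n)$, and let $(\bm\xi_d)$ be its defining orbit. Take $D$ and $I$ as in Proposition~\ref{prop.curve} for the point $\bm\xi_0$.

Suppose that $I$ contains some $i\ne1$. Let $\pi\colon\Xcal\to\Xcal_\psi^2$ be the projection to the factors $1$ and $i$. It is dominant by Proposition~\ref{prop.pair}. It is then dominant on each component, because $\sB$ permutes the components cyclically. So on a dense open subset, and hence at some $\bm\xi_d$, the fibers of $\pi$ have local dimension $\kappa=\dim\Xcal-2\delta-2$.

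On a Zariski neighborhood of $\bm\xi_0$, the map $\sF^d$ is an injective morphism that sends fibers of $\pi$ into fibers. So the local fiber dimension at $\bm\xi_0$ is at most $\kappa$. However, $\pi(D)$ lies in $\{a^{(1)}=a^{(i)}=0\}$, so it has dimension at most $2\delta$. The fibers of $\pi|_D$ therefore have dimension at least $\kappa+1$ at every point. This is a contradiction.

Hence $I=\{1\}$. By Proposition~\ref{prop.curve} and Lemma~\ref{lem.line}, $\Xcal=\Xcal_\psi\times\Xcal(x_2,\ldots,x_n)$. This completes the induction.\qed

\subsection{Counting the exceptional classes}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
Let $\Lambda=\omega\Lambda_{\bfz'}$ be as in Definition~\ref{df.tate}. Let $L'$ be the field generated by $L$, $\Kb$, $\omega$ and the $2^w-1$ numbers $E_{r-1}(\fs;\bfz')$ with $1\le\wt(\fs)\le w$. Then $\trdeg_{\Kb}L'\le2^w+e$.

Let $0\ne F\in\Zcal^{(r)}_{L,\le w}$. We have $\bfE(\omega\bfz)=\Theta(\Lambda,\omega z_1)\bfE(\omega\bfz')$. By \eqref{eq.gen}, there is a polynomial $P$ over $L'$ such that
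\[
F(z_1,\bfz')=P(\eta(x)),\qquad x=\exp_\Lambda(\omega z_1).
\]
By Theorem~\ref{thm.fiber}, $P$ does not vanish identically on $Z_\psi$. So if evaluation at $(z_1,\bfz')$ is not injective on $\Zcal^{(r)}_{L,\le w}$, then
\begin{equation}\label{eq.drop}
\trdeg_{L'}L'(\eta(x))\le\delta-1.
\end{equation}
Suppose that this happens at algebraic Tate points in $n$ different classes. Theorem~\ref{thm.several} gives $n\delta\le2^w+e+n(\delta-1)$, that is, $n\le2^w+e$.

At all other points, evaluation identifies the spaces of functions with the spaces of values. Assertions (i) and (ii) then follow from Theorem~\ref{thm.known}.
\end{proof}

\begin{rmk}
For $L=\Kb$ one can certify individual points. A continuous automorphism of $\CC$ that fixes $K_\infty$ and $\bfz'$ preserves $\Kb$ and commutes with the MES. So it permutes the exceptional classes. An algebraic Tate point whose conjugates meet more than $2^w$ classes is therefore not exceptional.
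\end{rmk}

\appendix

\section{Theorem~\ref{thm.main} without exceptions in rank two}\label{app}

\subsection{Independence from periods}
Let $\st$ be a variable, and let $f^{(j)}$ be obtained from $f\in\CC[\![\st]\!]$ by raising its coefficients to the power $q^j$. Consider pairs of matrices $\Phi\in\Mat_n(\Kb[\st])$ and $\Psi\in\Mat_n(\CC[\![\st]\!])$, with $\Psi$ convergent for $|\st|\le1$, such that
\[
\det\Phi\in\Kb^\times(\st-\theta)^s\ \text{ for some }s\ge0,\qquad\det\Psi\ne0,\qquad\Psi^{(-1)}=\Phi\Psi.
\]
By \cite[Proposition~3.1.3]{ABP04}, the entries of $\Psi$ are entire, and their coefficients lie in $\Kb$ and generate a finite extension of $K_\infty$. We let $\Pcal$ be the algebraic closure of the field generated over $\Kb$ by the entries of all the $\Psi(\theta)$. It contains $\widetilde\pi$ \cite{ABP04} and all of Thakur's MZVs \cite{AT09}. The following result holds for every $r\ge2$.

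\begin{thm}\label{thm.periods}
If $\psi$ and $x\notin J$ are defined over $\Kb$, then $\trdeg_\Pcal\Pcal(\eta(x))=\delta$.
\end{thm}

Theorem~\ref{thm.two} follows. Indeed, for $r=2$, $\omega=\widetilde\pi$ and $L=\Pcal$, the field $L'$ in \eqref{eq.drop} is $\Pcal$. The derivation of \eqref{eq.drop} did not use the finiteness of $e$. So evaluation is injective for every $w$, and the remaining assertions follow from Theorem~\ref{thm.known}.

\subsection{Proof of Theorem~\ref{thm.periods}}
By taking block sums, it suffices to treat one pair $(\Phi,\Psi)$. Put $\kappa=\trdeg_{\Kb}\Kb(\Psi(\theta))$. We must show that $\eta(x)$ and $\Psi(\theta)$ together have transcendence degree $\delta+\kappa$.

Choose a finite extension $K'$ of $K_\psi(x)$ that contains the coefficients of $\Phi$ and whose completion contains those of $\Psi$. We may assume that this completion is $\FF(\!(\varpi)\!)$, where the finite field $\FF$ and the uniformizer $\varpi$ lie in $K'$. Choose $Q_1=Q^\ell$ with $\FF\subseteq\FF_{Q_1}$, and put $\varpi_d=\varpi^{Q_1^d}$.

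Let $W$ be a variable. The substitution $\varpi\mapsto W$, $\st\mapsto\theta$ turns $\Psi$ into a matrix $\Xi\in\GL_n(\Kb(\!(W)\!))$. It converges for $0<|W|<1$ and satisfies $\Xi(\varpi_d)=\Psi^{(r\ell d)}(\theta)$. The image of $K'$ generates a finite extension $\Ccal$ of $\Kb(W)$. The product $\Phi^{(1)}\cdots\Phi^{(r\ell)}$ becomes a matrix $M\in\GL_n(\Ccal)$ with
\[
\Xi(W)=M(W)\,\Xi(W^{Q_1}).
\]
Put $\Pi=\Psi(\theta)\Xi^{-1}$. Then $\Pi(W^{Q_1})=\Pi(W)M(W)$. The matrix $\Pi(\varpi_d)=(\Phi^{(1)}\cdots\Phi^{(r\ell d)})(\theta)$ has entries in $K'$ and height $O(Q_1^d)$.

Let $\Scal$ be the ring of sequences in $\Kb$, where two sequences are identified if they eventually agree. Let $\sigma$ be the shift. Evaluation at $\varpi_d$ embeds the ring $\Dcal=\Ccal[\Pi]$ in $\Scal$. By Proposition~\ref{prop.one}(ii) and Lemma~\ref{lem.stable}, evaluation at $\xi_{\ell d}(x)$ embeds the function field $\Fcal=\Kb(\Xcal_\psi)$ in $\Scal$. In both cases nonzero elements become units, by the principle of isolated zeros. Tensor products below are over $\Kb$.

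\emph{Step 1: the map $\Fcal\otimes\Ccal\to\Scal$ is injective.} The source is a domain that is algebraic over $\Fcal[W]$. So it suffices to show that $W$ is not a root in $\Scal$ of a nonzero polynomial over $\Fcal$. Suppose otherwise, and let $\sum b_iX^i$ be the monic polynomial of least degree over the perfect closure of $\Fcal$ that kills $W$. The corresponding polynomial for $\sigma W=W^{Q_1}$ is $\sum b_i^{Q_1}X^i$. Hence $\sigma b_i=b_i^{Q_1}$ for all $i$. Not all $b_i$ lie in $\Kb$. So there is a nonconstant $b\in\Fcal$ with $b\circ\sF^\ell=b^{Q_1}$.

Take inequivalent points $x_1,x_2\in\Kb\setminus J$. For large $d$ we have $b(\xi_{\ell d}(x_i))=\beta_i^{Q_1^d}$ with $\beta_i\in\Kb$. A polynomial relation between $\beta_1$ and $\beta_2$ over $\FF_p$ then holds along both sequences. But the pairs $(\xi_d(x_1),\xi_d(x_2))$ have closure $\Xcal_\psi^2$ by Proposition~\ref{prop.pair}. By irreducibility this is true for some residue class of $d$ modulo $\ell$, and by applying $\sB$ it is true for all classes. As $b$ is nonconstant, we have a contradiction.

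\emph{Step 2: the map $\Fcal\otimes\Dcal\to\Scal$ is injective.} Let $\bm m$ be the row vector of all monomials of degree at most $N$ in the entries of $\Pi$. Then $\sigma\bm m=\bm m\,\varrho(M)$ for a polynomial representation $\varrho$ of $\GL_n$. Let $\Rcal$ be the module of column vectors $c$ over $\Fcal\otimes\Ccal$ with $\bm mc=0$ in $\Scal$. It is stable under $c\mapsto\varrho(M)\sigma c$.

Embed $\Fcal\otimes\Ccal$ in $\Fcal(\!(W)\!)$, and extend $\sigma$ by $\sigma W=W^{Q_1}$. The fixed field of $\sigma$ is $\Kb$. The $\Fcal(\!(W)\!)$-span of $\varrho(\Xi)^{-1}\Rcal$ is stable under $\sigma$. So its reduced echelon basis is fixed by $\sigma$ and has entries in $\Kb$. The span of $\Rcal$ is therefore defined over $\Kb(\!(W)\!)$.

Now let $c=\sum f_i\otimes c_i\in\Rcal$, where the $f_i\in\Fcal$ are linearly independent over $\Kb$. They remain independent over $\Kb(\!(W)\!)$, so each $c_i$ lies in the span of $\Rcal$. Hence $hc_i\in\Rcal$ for some nonzero $h\in\Fcal\otimes\Ccal$. By Step 1, the element $\bm mc_i\in\Dcal$ is not a unit of $\Scal$, so it is zero. This proves the injectivity.

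\emph{Step 3: conclusion.} Truncate $\Xi$ to a matrix $\Xi_0$ of Laurent polynomials with $\Xi^{-1}\Xi_0\equiv1\pmod W$. Then $\Pi_0=\Pi\,\Xi_0$ is a power series with constant term $\Psi(\theta)$, and its coefficients are $K'$-linear in the entries of $\Psi(\theta)$. Setting $W=0$ maps the domain $\Kb[W,\Pi_0]$ onto $\Kb[\Psi(\theta)]$ with nonzero kernel. So this domain has dimension at least $\kappa+1$.

By Step 2, the sequence $(\xi_{\ell d}(x),\varpi_d,\Pi_0(\varpi_d))$ has a closure of dimension at least $\delta+\kappa+2$. Its terms are defined over $K'$ and have height $O(Q_1^d)$. Lemma~\ref{lem.dim}, with $k=K'$ and $v_d=(u_{\ell d}(x),\varpi_d)$, now gives
\[
\delta+\kappa+2\le2+\trdeg_{\Kb}\Kb\bigl(\eta(x),\Psi(\theta)\bigr).
\]
The opposite inequality is clear, and the theorem follows.\qed

\end{document}
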